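\documentclass[12pt,reqno,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\xx{\langle\xi\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Invariance principle for time-$\tau$ maps of hyperbolic flows without mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given a H\"older observable of a uniformly or nonuniformly hyperbolic flow with a return time
in $L^p$, $p>2$, we prove the weak invariance principle for the time-$\tau$ map for almost
every $\tau$. No mixing is assumed, and exceptional $\tau$ do occur for mixing Axiom~A flows.
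For planar billiards of this type there are no exceptional $\tau$. For the infinite horizon
Lorentz gas and the stadium, the nonstandard limit laws pass to the time-$\tau$ map for all
$\tau$ outside an explicit countable set. The proofs use a martingale decomposition of each
Fourier mode of a circle extension.
\end{abstract}

\section{Introduction}

The central limit theorem (CLT) for hyperbolic flows is more than fifty years old. Let $\phi_t$
be an Axiom~A flow with a Gibbs measure and let $v$ be a H\"older observable of mean zero. Then
the integrals $\int_0^Tv\circ\phi_t\,dt$ satisfy the CLT, the weak invariance principle (WIP)
and the law of the iterated logarithm (LIL), see \cite{Ra,DP}. Similar results hold for flows
over the towers of Young \cite{Y98,Y99}, see \cite{MT04}. They are inherited from a Poincar\'e
map, and so it does not matter whether the flow mixes.

In an experiment or a simulation an orbit is recorded at equally spaced times, and the quantity
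which is measured is
\[
S_n^\tau v=\sum_{j=0}^{n-1}v\circ\phi_{j\tau}.
\]
Much less is known about these sums, because the time-$\tau$ map $\phi_\tau$ is only partially
hyperbolic. Melbourne and T\"or\"ok \cite{MT02} proved the CLT and invariance principles for
rapidly mixing Axiom~A flows and observables which are sufficiently smooth along the flow (see
also \cite{D04}). This was extended to nonuniformly hyperbolic flows in \cite{AMV}. We refer to
\cite[Sections 1.2 and 1.3]{Me} for a survey.

The results above are deduced from summable decay of correlations, and to the best of our
knowledge three cases have remained open. The first is that of a general hyperbolic flow: a
mixing Axiom~A flow can mix arbitrarily slowly \cite{Po}. The second is that of observables
which are only H\"older, except for flows such as the finite horizon Lorentz gas \cite{BDL}
where very fast mixing is known for them. As is pointed out in \cite{Me}, for billiards
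smoothness along the flow excludes the position and the velocity. The third is that of flows
with nonsummable correlations, such as the infinite horizon Lorentz gas and the stadium
\cite{BBM}, where the normalization is not $\sqrt n$.

In this paper we treat all three cases. Our main result is Theorem~\ref{main}, which concerns
flows with a Young structure and assumes no mixing. It gives the WIP and the LIL for
$S_n^\tau v$
\begin{itemize}
\item for Lebesgue almost every $\tau$, if $v$ is H\"older;
\item for every $\tau$ which has a Diophantine ratio with the period of one closed orbit, if
$v$ is also smooth along the flow;
\item for every $\tau$ and every H\"older $v$, if the law of the temporal distance has an
absolutely continuous component.
\end{itemize}
The last item applies to dispersing billiards with corners or cusps and to Bunimovich flowers,
with position and velocity as observables (Corollary~\ref{billiards}). The first two cannot be
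extended to all $\tau$: Proposition~\ref{counter} exhibits a mixing Axiom~A flow and a
$C^\infty$ observable for which the CLT fails for a residual set of $\tau$ containing $\tau=1$.
As for nonsummable correlations, stable laws pass from an arbitrary flow to almost every
time-$\tau$ map (Theorem~\ref{general}). The $\sqrt{n\log n}$ laws of the Lorentz gas and the
stadium pass to $\phi_\tau$ whenever $\tau$ is incommensurable with finitely many explicit
periods (Corollary~\ref{lorentz}). What we do not prove is listed in Remark~\ref{open}.

We write $S_n^\tau v$ as a Birkhoff sum over a circle extension of the return map and apply
Gordin's method \cite{Go} to each Fourier mode. For a single mode this was done in \cite{FMT}.
The difficulty is to sum over the modes, since the transfer functions need not be square
summable. We control the low modes by a version of Dolgopyat's periodic orbit estimate
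\cite{D98}, and the high modes by averaging over $\tau$. Averaging over the frequency is
familiar from the CLT for Fourier transforms of stationary sequences \cite{PW}. The use of the
temporal distance goes back to Chernov \cite{Ch98}.

\section{Preliminaries}\label{P}

Let $\mathcal A$ be an at most countable alphabet and let $F$ be the left shift on
$Y=\mathcal A^{\Z}$. We write $y=(\alpha,x)$, where $\alpha=(y_j)_{j<0}\in Y_-$ is the past and
$x=(y_j)_{j\ge0}\in Y_+$ is the future of $y$. The future of $F^{-j}(\alpha,x)$ is denoted by
$\alpha^{(j)}x$. Functions on $Y_+$ are regarded as functions on $Y$. Fix $\lambda\in(0,1)$ and
equip $Y$ and $Y_+$ with the metric $d(y,y')=\lambda^{\min\{|j|:\,y_j\ne y_j'\}}$. Put
$\|w\|_{\Lip}=\sup|w|+\Lip(w)$. We consider a measure $\nu$ and a roof function $r$ on $Y$ with
the following properties.
\begin{itemize}
\item[(H1)] $\nu$ is an $F$-invariant probability measure. The conditional probabilities
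$p_a(x)=\nu(y_{-1}=a\,|\,x)$ have positive versions with $\sum_ap_a=1$ and
$|\log p_a(x)-\log p_a(x')|\le Cd(x,x')$ for all $a,x,x'$.
\item[(H2)] There are $R,R'\colon\mathcal A\to[1,\infty)$, viewed as functions of $y_0$, such
that $RR'\in L^1(\nu)$ and $0<r\le R$. Moreover, $r=\rho+b-b\circ F$, where $b\colon Y\to\R$ is
Lipschitz and $\rho\colon Y_+\to\R$ satisfies $|\rho(ax)-\rho(ax')|\le R'(a)d(x,x')$.
\end{itemize}
Condition (H1) says that $\nu$ is the natural extension of a full branch Gibbs--Markov measure,
and so it is ergodic. The conditional laws $\nu_x$ of the past given the future satisfy
\begin{equation}\label{dist}
e^{-Cd(x,x')}\le d\nu_x/d\nu_{x'}\le e^{Cd(x,x')}.
\end{equation}
In particular, $\nu$ is equivalent to the product $\nu_-\times\nu_+$ of its marginals, with a
density bounded away from $0$ and $\infty$.

Let $\phi_t$ be the suspension flow on $M=\{(y,u):0\le u<r(y)\}$. It preserves
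$\mu=(\nu\times\mathrm{Leb})/\bar r$, where $\bar r=\int r\,d\nu$. For $v\colon M\to\R$ let
$v_y(u)=v(y,u)$ if $0\le u<r(y)$, and $v_y(u)=0$ for other $u\in\R$. A bounded measurable $v$
is called \emph{admissible} if there are $C>0$ and $\eta\in(0,1]$ such that
\begin{equation}\label{adm}
\|v_y-v_{y'}\|_{L^1(\R)}\le CR(y)d(y,y'),\qquad
\|v_y(\cdot+t)-v_y\|_{L^1(\R)}\le CR(y)|t|^\eta
\end{equation}
whenever $y_0=y_0'$ and $t\in\R$. Note that $v$ may jump along orbits. These assumptions are
verified for concrete flows in Section~\ref{Ex}.

The \emph{temporal distance} is the random variable
\begin{equation}\label{Delta}
\Delta=\sum_{j=1}^\infty\Big(\rho(\alpha^{(j)}x)-\rho(\alpha^{(j)}x')
-\rho(\alpha'^{(j)}x)+\rho(\alpha'^{(j)}x')\Big),
\end{equation}
where $\alpha,\alpha'\sim\nu_-$ and $x,x'\sim\nu_+$ are independent. By (H2), the $n$-th partial
sum $\Delta_n$ satisfies $\E|\Delta-\Delta_n|\le C\lambda^n$. Some of our results use the
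condition
\begin{equation}\label{Cr}
\liminf_{|\xi|\to\infty}\E|e^{i\xi\Delta}-1|>0.
\end{equation}
By the Riemann--Lebesgue lemma, it holds if the law of $\Delta$ has a nonzero absolutely
continuous component.

Next, fix $\tau>0$ and put $\omega=2\pi/\tau$ and $\T=\R/\tau\Z$. We consider the skew product
\[
\hat F(y,z)=(Fy,z+\rho(y)),\qquad (y,z)\in Y\times\T,
\]
which preserves the product $\hat\nu$ of $\nu$ and the Haar probability measure. Set
\[
G(y,z)=\sum_{j\in\Z}v_y(b(y)-z+j\tau),\qquad G_n=\sum_{j<n}G\circ\hat F^j.
\]
Let $t_n=\sum_{j<n}r\circ F^j$ and $\rho_n=\sum_{j<n}\rho\circ F^j$. Since
$t_n=\rho_n+b-b\circ F^n$, we have
\begin{equation}\label{Gn}
G_n(y,z)=\sum\big\{v(\phi_t(y,0)):\ 0\le t<t_n(y),\ t\in b(y)-z+\tau\Z\big\}.
\end{equation}
Write $\widehat f(\xi)=\int_\R f(t)e^{i\xi t}dt$, and define
\[
W_\xi(y)=e^{-i\xi b(y)}\,\widehat{v_y}(\xi),\qquad U_\xi w=e^{i\xi\rho}\,w\circ F.
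\]
The operator $U_\xi$ is unitary on $L^2(\nu)$, and
$(we^{ik\omega z})\circ\hat F=(U_{k\omega}w)e^{ik\omega z}$. A direct computation gives
\begin{equation}\label{Four}
G=\frac1\tau\sum_{k\in\Z}W_{k\omega}e^{ik\omega z},\qquad
\sum_{j<n}U_\xi^jW_\xi(y)=e^{-i\xi b(y)}\int_0^{t_n(y)}v(\phi_t(y,0))e^{i\xi t}\,dt.
\end{equation}
Unless stated otherwise, constants $C,c>0$ may depend on the flow, on $\tau$, on $\sup|v|$ and
on the constants in \eqref{adm}.

\begin{lemma}\label{coef}
Let $v$ be admissible. For $K\ge1$ and $y_0=y_0'$ we have
\[
\sum_{|k|\ge K}|W_{k\omega}(y)|^2\le CR(y)^2K^{-\eta},\qquad
\sum_{k\in\Z}|W_{k\omega}(y)-W_{k\omega}(y')|^2\le CR(y)^2d(y,y')^\eta.
\]
\end{lemma}

\begin{proof}
We have $|G|\le CR$. Since $b$ is Lipschitz, \eqref{adm} gives
\[
\|G(y,\cdot+t)-G(y,\cdot)\|_{L^1(\T)}\le CR(y)|t|^\eta,\qquad
\|G(y,\cdot)-G(y',\cdot)\|_{L^1(\T)}\le CR(y)d(y,y')^\eta.
\]
Now use $\|\cdot\|_2^2\le\|\cdot\|_\infty\|\cdot\|_1$ and Parseval's identity. This proves the
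second claim, and it shows that
$\sum_k|W_{k\omega}(y)|^2|e^{ik\omega t}-1|^2\le CR(y)^2|t|^\eta$. The first claim follows,
because
\begin{equation}\label{mean}
\frac\Xi2\int_0^{2/\Xi}|e^{i\xi t}-1|^2dt\ge1\quad\text{for }|\xi|\ge\Xi>0.\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{laps}
Define $\Pi\colon M\to Y\times\T$ by $\Pi(y,u)=(y,b(y)-u)$. Then $\Pi_*\mu\ll\hat\nu$. Let
$J_n=J_n(y,u)$ be given by $t_{J_n}\le u+n\tau<t_{J_n+1}$. By the ergodic theorem,
$J_n/n\to\tau/\bar r$ a.s. By \eqref{Gn},
\begin{equation}\label{lap}
S_n^\tau v(y,u)=G_{J_n}(\Pi(y,u))+O\big(R(y)+R(F^{J_n}y)\big).
\end{equation}
Conversely, $G_J(\Pi(y,u))=S_n^\tau v(y,u)+O(R(y))$ for $J\ge1$ and
$n=\lceil(t_J-u)/\tau\rceil$.
\end{remark}

\section{The sampling error of an arbitrary flow}

The following lemma is our tool for averaging over $\tau$. Its constants depend only on
$\omega_0$.

\begin{lemma}\label{aver}
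Let $I=[\omega_0,2\omega_0]$ with $\omega_0>0$, and let $f\in L^1(\R)\cap L^2(\R)$. Then
\[
\int_I\sum_{k\ne0}|\widehat f(k\omega)|^2d\omega\le C\|f\|_2^2.
\]
If $\|f(\cdot+t)-f\|_2^2\le D|t|^\eta$ for all $t$, then
$\int_I\sum_{|k|>K}|\widehat f(k\omega)|^2d\omega\le CDK^{-\eta}$ for $K\ge1$.
\end{lemma}

\begin{proof}
For each $\xi$, the sum of $1/k$ over the integers $k\ge1$ with $|\xi|/k\in I$ is at most $2$.
Hence the substitution $\xi=k\omega$ gives, for $K\ge0$,
\[
\int_I\sum_{|k|>K}|\widehat f(k\omega)|^2d\omega\le2\int_{|\xi|>K\omega_0}|\widehat f(\xi)|^2d\xi.
\]
It remains to apply Plancherel's theorem and \eqref{mean}.
\end{proof}

Our first application needs no hyperbolicity. Define the sampling error by
\[
D_n^\tau v=S_n^\tau v-\frac1\tau\int_0^{n\tau}v\circ\phi_t\,dt.
\]

\begin{theorem}\label{general}
Let $\phi_t$ be any measurable flow which preserves a probability measure, and let $v$ be
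bounded and measurable. Then for Lebesgue almost every $\tau>0$,
\[
D_n^\tau v=O(\sqrt n\log^2n)\quad\text{almost surely.}
\]
\end{theorem}

\begin{proof}
Fix a point $\zeta$ and let $f(t)=v(\phi_t\zeta)$. For a bounded interval $J$, $\omega\in I$,
$\tau=2\pi/\omega$ and $s\in[0,1)$, put
\[
E_J(\omega,s)=\sum_{j\in\Z}(f\mathbf 1_J)((s+j)\tau)-\frac1\tau\int_Jf.
\]
This is additive in $J$. By Parseval's identity and Lemma~\ref{aver},
\[
\int_I\int_0^1|E_J|^2\,ds\,d\omega
=\int_I\tau^{-2}\sum_{k\ne0}|\widehat{f\mathbf 1_J}(k\omega)|^2d\omega\le C|J|.
\]
The theorem of G\'al and Koksma \cite{GK} states that if
$\|\sum_{m<j\le n}X_j\|_2^2\le C(n-m)$ for all $m<n$, then
$\sum_{j\le n}X_j=O(\sqrt n\log^2n)$ a.e. Thus $E_{[0,T)}=O(\sqrt T\log^2T)$ for a.e.
$(\omega,s)$, first for integer $T$ and then, as $f$ is bounded, for real $T$. Finally,
$D_n^\tau v(\phi_{s\tau}\zeta)=E_{[0,n\tau)}+O(1)$. The claim follows from Fubini's theorem,
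since $\phi_{s\tau}$ preserves the measure and $\omega_0$ is arbitrary.
\end{proof}

\begin{remark}
Consequently, every limit theorem for the flow whose normalization grows faster than
$\sqrt n\log^2n$ holds for almost every time-$\tau$ map. This includes the stable laws in
\cite{MT04} and their functional versions in \cite{MZ}.
\end{remark}

\section{Martingale decomposition}

We return to the setting of Section~\ref{P}. Let $P$ be the orthogonal projection of $L^2(\nu)$
onto $\mathcal H=L^2(\nu_+)$. Since $U_\xi\mathcal H\subset\mathcal H$,
\begin{equation}\label{PU}
(I-P)U_\xi P=0\quad\text{and}\quad PU_\xi^{-1}(I-P)=0.
\end{equation}
The adjoint of $U_\xi|_{\mathcal H}$ is the twisted transfer operator
$L_\xi=PU_\xi^{-1}|_{\mathcal H}$. Its iterates are
\begin{equation}\label{Ln}
L_\xi^nw(x)=\int e^{-i\xi\rho_n(\alpha^{(n)}x)}\,w(\alpha^{(n)}x)\,d\nu_x(\alpha).
\end{equation}
We write $\xx=2+|\xi|$. In the next three lemmas, $\chi\in\Lip(Y_+)$ and $g=\chi-L_\xi\chi$.

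\begin{lemma}\label{LY}
The operator $I-L_\xi$ is Fredholm of index zero on $\Lip(Y_+)$. Moreover,
\begin{equation}\label{apriori}
\|\chi\|_{\Lip}\le C\xx^2(\|\chi\|_2+\|g\|_{\Lip}),\qquad
\|\chi-U_\xi^n\chi\|_2\le n\,(2\|g\|_2\|\chi\|_2)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By (H2), $|\rho_n(\alpha^{(n)}x)-\rho_n(\alpha^{(n)}x')|\le
\sum_{j\ge1}R'(y_{-j})\lambda^{j-1}d(x,x')$. Hence \eqref{dist} and \eqref{Ln} give
\[
\Lip(L_\xi^nw)\le C\xx\sup|w|+\lambda^n\Lip(w).
\]
Clearly $\sup|L^n_\xi w|\le\sup|w|$. Replacing $w(\alpha^{(n)}x)$ by $w(\alpha^{(n)}x')$ in
\eqref{Ln} and integrating over $x'$, we also get
$\sup|L_\xi^nw|\le C\|w\|_1+\lambda^n\Lip(w)$. Therefore
\[
\|L_\xi^nw\|_{\Lip}\le C\xx\|w\|_{\Lip},\qquad
\|L_\xi^{2n}w\|_{\Lip}\le C\xx\big(\|w\|_1+\lambda^n\|w\|_{\Lip}\big).
\]
The unit ball of $\Lip(Y_+)$ is precompact in $L^1(\nu_+)$. By Hennion's theorem \cite{He}, the
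essential spectral radius of $L_\xi$ is at most $\lambda^{1/2}$, which gives the first claim.
For the first bound in \eqref{apriori}, write $\chi=L_\xi^{2n}\chi+\sum_{j<2n}L_\xi^jg$ and take
$n=O(\log\xx)$ with $C\xx\lambda^n\le1/2$. The second bound follows from
$\|\chi-U_\xi\chi\|_2^2=2\operatorname{Re}\langle\chi-L_\xi\chi,\chi\rangle$.
\end{proof}

Fix a point $y_*\in Y$ with $F^qy_*=y_*$ for some $q\ge1$. Let $x_*$ be its future and let
$\ell=t_q(y_*)=\rho_q(x_*)>0$ be the period of the corresponding closed orbit of the flow.

\begin{lemma}\label{per}
There is $\gamma>0$, depending only on the flow and on $y_*$, such that
\[
\|\chi\|_2\le C(\xx/\delta)^\gamma\|g\|_{\Lip}\quad\text{whenever }
\delta:=|e^{i\xi\ell}-1|>0.
\]
\end{lemma}

\begin{proof}
We may assume that $\|\chi\|_2=1$ and $\epsilon:=\|g\|_{\Lip}\le1$. Then
$\|\chi\|_{\Lip}\le C\xx^2$. Let $n\ge q$ and let $Z\subset Y_+$ be the cylinder of length $n$
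which contains $x_*$. By (H1) and \eqref{dist},
\[
\nu(Z)\ge e^{-Cn}\quad\text{and}\quad\int_Z|U_\xi^n\chi|^2d\nu
=\int_Z|\chi|^2\circ F^nd\nu\ge c\,\nu(Z).
\]
On $Z$, the functions $\chi$ and $\chi-U_\xi^q\chi$ are within $C\xx^3\lambda^n$ of the
constants $\chi(x_*)$ and $(1-e^{i\xi\ell})\chi(x_*)$, respectively. We take $L^2$ norms with
respect to $\nu(\cdot\,|Z)$ and use \eqref{apriori} for $U_\xi^n$ and for $U_\xi^q$. This gives
\[
c\le|\chi(x_*)|+\beta\quad\text{and}\quad\delta|\chi(x_*)|\le\beta,
\qquad\text{where }\beta=C\xx^3\lambda^n+Ce^{Cn}\sqrt\epsilon.
\]
Thus $c\delta\le3\beta$. Choose $n=O(1+\log(\xx/\delta))$ so that the first term of $\beta$ is
at most $c\delta/6$. Then $\epsilon\ge c(\delta/\xx)^\gamma$ for some $\gamma$, as claimed.
\end{proof}

\begin{lemma}\label{temp}
Suppose that \eqref{Cr} holds. Then for $|\xi|\ge\omega$,
\[
\|\chi\|_2\le C\log^2\xx\,\big(\|g\|_2+\xx^{-2}\|g\|_{\Lip}\big).
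\]
\end{lemma}

\begin{proof}
The function $\xi\mapsto\E|e^{i\xi\Delta}-1|$ is continuous, and if it vanishes at $\xi$ then it
vanishes on $\xi\Z$. By \eqref{Cr}, it is bounded below by some $c>0$ for $|\xi|\ge\omega$.

We may assume that $\|\chi\|_2=1$ and $\epsilon:=\|g\|_2+\xx^{-2}\|g\|_{\Lip}\le1$. Then
$\|\chi\|_{\Lip}\le C\xx^4$. Let $\alpha,\alpha',x,x'$ be as in \eqref{Delta}. The law of
$\alpha^{(n)}x$ is at most $C\nu_+$, and so \eqref{apriori} gives
\[
\big\|\chi(\alpha^{(n)}x)-e^{i\xi\rho_n(\alpha^{(n)}x)}\chi(x)\big\|_2\le Cn\sqrt\epsilon.
\]
The same holds for $x'$, and
$|\chi(\alpha^{(n)}x)-\chi(\alpha^{(n)}x')|\le C\xx^4\lambda^n$. Hence, with
$\Phi_\alpha=\rho_n(\alpha^{(n)}x)-\rho_n(\alpha^{(n)}x')$,
\begin{equation}\label{beta}
\|e^{i\xi\Phi_\alpha}\chi(x)-\chi(x')\|_2\le\beta:=C(n\sqrt\epsilon+\xx^4\lambda^n).
\end{equation}
In particular $\||\chi(x)|-|\chi(x')|\|_2\le\beta$. The triangle inequality in the variable $x'$
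then gives $\||\chi|-1\|_2\le\beta$. Since $\Phi_\alpha-\Phi_{\alpha'}=\Delta_n$, using
\eqref{beta} for $\alpha$ and $\alpha'$ we get $\|(e^{i\xi\Delta_n}-1)\chi(x)\|_2\le2\beta$.
Altogether,
\[
c\le\E|e^{i\xi\Delta_n}-1|+C|\xi|\lambda^n\le4\beta+C|\xi|\lambda^n.
\]
Taking $n$ to be a large multiple of $\log\xx$ yields $\epsilon\ge c\log^{-2}\xx$.
\end{proof}

We call $\tau$ \emph{regular} if $I-L_{k\omega}$ is invertible on $\Lip(Y_+)$ for all $k\ne0$.
By the last three lemmas, $\tau$ is regular if $\ell/\tau$ is irrational, and every $\tau$ is
regular under \eqref{Cr}. For $\xi=0$, \eqref{apriori} and ergodicity show that the kernel of
$I-L_0$ consists of the constants. Its range is therefore the space of all Lipschitz functions
of mean zero.

\begin{lemma}\label{erg}
If $\tau$ is regular, then $\hat F$ is ergodic.
\end{lemma}

\begin{proof}
Let $k\ne0$, $U=U_{k\omega}$ and $Uw=w\in L^2(\nu)$. We must show that $w=0$. For every
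$w\in L^2(\nu)$ and $j\ge0$,
\begin{equation}\label{condexp}
\|(I-P)U^jw\|_2=\|w-\E_\nu[w\,|\,y_i,\ i\ge-j]\|_2,
\end{equation}
which tends to $0$ as $j\to\infty$. Hence our $w$ lies in $\mathcal H$. It is orthogonal to the
range of $I-L_{k\omega}$, which is dense in $\mathcal H$.
\end{proof}

\begin{proposition}\label{dec}
Let $\tau$ be regular and let $v$ be admissible. Suppose that for some $T\in[1,\infty]$ we have
$v_y=0$ when $R(y)>T$, and $B:=\|R\mathbf 1_{\{R\le T\}}\|_2<\infty$. Let $\xi=k\omega$, where
$k\ne0$, or $k=0$ and $\int v\,d\mu=0$. Then
\begin{equation}\label{mdec}
W_\xi=m_\xi+U_\xi\chi_\xi-\chi_\xi,\qquad m_\xi\in\mathcal H\ominus U_\xi\mathcal H,
\qquad\chi_\xi=\chi_\xi^+-\chi_\xi^-\in L^2(\nu).
\end{equation}
Moreover, with constants which do not depend on $T$:
\begin{enumerate}
\item[(i)] $\big(\sum_{k\ne0}\|\chi^-_{k\omega}\|_2^2\big)^{1/2}\le
\sum_{j\ge0}\min\{A,CB\lambda^{\eta j/2}\}$, where $A^2=\sum_{k\ne0}\|W_{k\omega}\|_2^2$;
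\item[(ii)] $\|\chi_\xi^+\|_2\le C\xx^{\gamma+1}|e^{i\xi\ell}-1|^{-\gamma}$;
\item[(iii)] if \eqref{Cr} holds, then $\sum_{k\ne0}\|\chi^+_{k\omega}\|_2^2\le C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $U=U_\xi$ and set
\[
g_\xi(x)=PU^{-1}W_\xi(x)=\int(e^{-i\xi\rho}W_\xi)(F^{-1}(\alpha,x))\,d\nu_x(\alpha).
\]
The integrand is bounded by $CR(y_{-1})$. By (H2) and \eqref{adm}, its Lipschitz constant in $x$
is at most $C\xx(RR')(y_{-1})$. So \eqref{dist} gives $\|g_\xi\|_{\Lip}\le C\xx$. Also,
$\int g_0\,d\nu=\bar r\int v\,d\mu$. We can therefore define
\[
\chi_\xi^+=(I-L_\xi)^{-1}g_\xi,\qquad\chi_\xi^-=\sum_{j\ge0}(I-P)U^jW_\xi,
\]
where for $\xi=0$ any Lipschitz solution is taken. By \eqref{condexp} and Lemma~\ref{coef},
\[
\sum_{k\in\Z}\|(I-P)U_{k\omega}^jW_{k\omega}\|_2^2\le CB^2\lambda^{\eta j},
\]
and the same sum over $k\ne0$ is also at most $A^2$. This proves the convergence of the series
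and (i). Claim (ii) follows from Lemma~\ref{per}. By Minkowski's inequality and
Lemma~\ref{coef}, $\sum_{|k|\ge K}|g_{k\omega}(x)|^2\le CK^{-\eta}\|R\|_1^2$ for every $x$.
Hence Lemma~\ref{temp} gives (iii):
\[
\sum_{k\ne0}\|\chi^+_{k\omega}\|_2^2\le
C\sum_{k\ne0}\log^4(2+|k|)\big(\|g_{k\omega}\|_2^2+k^{-2}\big)\le C.
\]
Finally, let $m_\xi=W_\xi-U\chi_\xi+\chi_\xi$. By \eqref{PU},
$(I-P)U\chi^-_\xi=\chi_\xi^--(I-P)W_\xi$, and thus
\[
(I-P)m_\xi=(I-P)W_\xi+(I-P)U\chi_\xi^--\chi_\xi^-=0,\qquad
PU^{-1}m_\xi=g_\xi-\chi_\xi^++L_\xi\chi_\xi^+=0.\qedhere
\]
\end{proof}

\begin{remark}\label{power}
In any decomposition \eqref{mdec} the functions $U_\xi^jm_\xi$ are orthogonal. By \eqref{Four},
the \emph{power spectrum}
\begin{equation}\label{s}
s(\xi):=\lim_{n\to\infty}\frac1{n\bar r}\int_Y
\bigg|\int_0^{t_n(y)}v(\phi_t(y,0))e^{i\xi t}dt\bigg|^2d\nu(y)
\end{equation}
exists and equals $\|m_\xi\|_2^2/\bar r$. If $\sum_k\|m_{k\omega}\|_2^2<\infty$, then
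\begin{equation}\label{m}
m=\frac1\tau\sum_km_{k\omega}e^{ik\omega z}
\end{equation}
is a function of $(x,z)$ which is orthogonal to $h\circ\hat F$ for every $L^2$ function $h$ of
$(x,z)$. We call such a function a \emph{reverse martingale difference}. It is real, because
$m_\xi$ is determined by $W_\xi$ and so $m_{-\xi}=\overline{m_\xi}$.
\end{remark}

\section{Weak invariance principle}

We say that $S_n^\tau v$ satisfies the WIP and the LIL with variance $\sigma^2$ if, on
$(M,\mu)$, the processes $t\mapsto n^{-1/2}S^\tau_{[nt]}v$ converge weakly in $D([0,\infty),\R)$
to a Brownian motion with variance $\sigma^2$, and
\[
\limsup_{n\to\infty}\frac{S_n^\tau v}{\sqrt{2n\log\log n}}=\sigma\quad\mu\text{-a.s.}
\]

\subsection{Reduction to martingales}

\begin{lemma}\label{red}
Let $R\in L^2(\nu)$ and let $\tau$ be regular. Suppose that $m\in L^2(\hat\nu)$ is a reverse
martingale difference and $G_n-\sum_{j<n}m\circ\hat F^j=o(\sqrt n)$ a.s. Then $S_n^\tau v$
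satisfies the WIP and the LIL with variance $\tau\|m\|_2^2/\bar r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{erg}, $(m\circ\hat F^{-j})_{j\ge1}$ is a stationary ergodic sequence of square
integrable martingale differences. It satisfies the WIP with variance $\|m\|_2^2$
\cite[Theorem 18.3]{Bi}. By stationarity and the invariance of Brownian motion under time
reversal, so does $(m\circ\hat F^j)_{j\ge0}$. A stationary ergodic sequence of square integrable
reverse martingale differences also satisfies the LIL \cite{CuM}. Both properties pass to $G_n$.

Since $\hat F$ is ergodic and $\max_{j\le n}|G\circ\hat F^j|=o(\sqrt n)$ a.s., the WIP for $G_n$
holds under every probability measure which is absolutely continuous with respect to $\hat\nu$
\cite{Zw}. We take $\Pi_*\mu$. The error in \eqref{lap} is $o(\sqrt n)$ a.s., because
$R\in L^2$. Also, $J_{[nt]}/n\to t\tau/\bar r$ a.s., locally uniformly in $t$. The WIP for
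$S_n^\tau v$ follows by a random change of time \cite[Section 14]{Bi}. The LIL follows from the
two identities in Remark~\ref{laps}.
\end{proof}

\subsection{The invariance principle with the standard normalization}

We can now prove our main result. A number $\theta$ is called Diophantine if
$\dist(k\theta,\Z)\ge ck^{-\kappa}$ for some $c,\kappa>0$ and all $k\ge1$. The remaining numbers
form a set of Hausdorff dimension zero. We say that $v$ is \emph{smooth along the flow} if it is
$C^\infty$ on almost every orbit and all its derivatives $v',v'',\ldots$ in the flow direction
are admissible.

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)} with $R\in L^2(\nu)$. Let $v$ be admissible with
$\int v\,d\mu=0$. Then $S_n^\tau v$ satisfies the WIP and the LIL with variance
\[
\sigma^2=\frac1\tau\sum_{k\in\Z}s(2\pi k/\tau)<\infty
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] for Lebesgue almost every $\tau>0$;
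\item[(b)] for every $\tau$ such that $\ell/\tau$ is Diophantine, if $v$ is smooth along the
flow;
\item[(c)] for every $\tau>0$, if \eqref{Cr} holds.
\end{enumerate}
\end{theorem}

The null set in (a) may depend on $v$. Since $s(0)$ is the variance in the CLT for the flow,
$\sigma^2>0$ whenever that CLT is nondegenerate.

\begin{proof}
In each case $\tau$ is regular, and we use Proposition~\ref{dec} with $T=\infty$. It suffices to
verify the assumptions of Lemma~\ref{red} for the function $m$ in \eqref{m}. The formula for
$\sigma^2$ then follows from Remark~\ref{power}.

(c) By Proposition~\ref{dec}(i) and (iii), $\sum_k\|\chi_{k\omega}\|_2^2<\infty$. Hence
$\chi=\tau^{-1}\sum_k\chi_{k\omega}e^{ik\omega z}$ and $m$ belong to $L^2(\hat\nu)$, and
$G=m+\chi\circ\hat F-\chi$. By the ergodic theorem, $\chi\circ\hat F^n=o(\sqrt n)$ a.s.

(b) Write $W_\xi[v]$ for $W_\xi$ and let $h=e^{-i\xi b}v(\cdot,0)$. Integration by parts gives
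$W_\xi[v]=(i\xi)^{-1}(U_\xi h-h-W_\xi[v'])$. Iterating, we get for $|\xi|\ge\omega$ and $p\in\N$,
\[
W_\xi[v]=U_\xi h_{p,\xi}-h_{p,\xi}+(i/\xi)^pW_\xi[v^{(p)}],\qquad |h_{p,\xi}|\le C_p/|\xi|.
\]
Apply Proposition~\ref{dec} to $v^{(p)}$. By (i), (ii) and the Diophantine condition, its
transfer functions have norms at most $C_p|k|^{\gamma'}$, where $\gamma'$ does not depend on
$p$. For $p\ge\gamma'+1$ we obtain \eqref{mdec} for $v$ with $\|\chi_{k\omega}\|_2=O(1/|k|)$,
and we conclude as in (c).

(a) Fix $I=[\omega_0,2\omega_0]$. For a.e. $\omega\in I$ there is $c_\omega>0$ with
$|e^{ik\omega\ell}-1|\ge c_\omega k^{-2}$ for all $k\ne0$. For such $\omega$,
Proposition~\ref{dec}(i) and (ii) give
\begin{equation}\label{low}
\sum_{|k|\le K}\|\chi_{k\omega}\|_2^2\le C_\omega K^{6\gamma+3},\qquad K\ge1.
\end{equation}
To deal with the remaining modes, set
\[
\Theta_n(K,\omega)=\sum_{|k|>K}\bigg(\frac1n\Big\|\sum_{j<n}U_{k\omega}^jW_{k\omega}\Big\|_2^2
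+\|m_{k\omega}\|_2^2\bigg).
\]
We claim that
\begin{equation}\label{high}
\int_I\Theta_n(K,\omega)\,d\omega\le CK^{-\eta},\qquad n,K\ge1,
\end{equation}
with $C$ independent of $n$ and $K$. By \eqref{Four},
$|\sum_{j<n}U_\xi^jW_\xi(y)|=|\widehat f(\xi)|$ for
$f=\sum_{j<n}v_{F^jy}(\cdot-t_j(y))$. This function does not depend on $\omega$ and is bounded
by $\sup|v|$. So \eqref{adm} yields
\[
\|f(\cdot+t)-f\|_2^2\le C\|f(\cdot+t)-f\|_1\le C|t|^\eta\sum_{j<n}R(F^jy).
\]
We apply Lemma~\ref{aver} and integrate over $y$. This proves \eqref{high} for the first terms
in $\Theta_n$. The second terms are the limits of the first ones as $n\to\infty$
(Remark~\ref{power}), and Fatou's lemma completes the proof of \eqref{high}.

In particular, $m\in L^2(\hat\nu)$ for a.e. $\omega\in I$. Let
$E_n=\sum_{j<n}(G-m)\circ\hat F^j$. The $k$-th Fourier coefficient of $\tau E_n$ is
\[
\sum_{j<n}U^j_{k\omega}(W_{k\omega}-m_{k\omega})=U_{k\omega}^n\chi_{k\omega}-\chi_{k\omega}.
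\]
Using the right hand side for $|k|\le K$ and the left hand side for $|k|>K$, we get from
\eqref{low} that
\[
\tau^2\|E_n\|_2^2\le4C_\omega K^{6\gamma+3}+2n\,\Theta_n(K,\omega).
\]
Take $n=2^l$ and $K=K_l=2^{l/(12\gamma+6)}$. Then
\[
\sum_{l\ge0}2^{-l/2}\|E_{2^l}\|_2\le
C_\omega'\sum_{l\ge0}\Big(2^{-l/4}+\Theta_{2^l}(K_l,\omega)^{1/2}\Big).
\]
By \eqref{high} and the Cauchy--Schwarz inequality, the last series has a finite integral over
$I$. Hence it converges for a.e. $\omega\in I$, and for these $\omega$ Lemma~\ref{chain} in the
Appendix gives $E_n=o(\sqrt n)$ a.s. Since $\omega_0$ is arbitrary, (a) follows.
\end{proof}

\subsection{The normalization $\sqrt{n\log n}$}

Theorem~\ref{general} is too weak for the normalization $\sqrt{n\log n}$. The next result covers
this case, and it applies to a given $\tau$.

\begin{theorem}\label{border}
Assume {\rm(H1)}, {\rm(H2)}, \eqref{Cr} and $\nu(R>t)=O(t^{-2})$. Let $v$ be admissible and let
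$\tau>0$ be such that
\begin{equation}\label{nonres}
\int_{\{R\le T\}}|W_{k\omega}|^2d\nu=o(\log T)\quad\text{as $T\to\infty$, for every }k\ne0.
\end{equation}
Then $(n\log n)^{-1/2}\max_{j\le n}|D_j^\tau v|\to0$ in probability on $(M,\mu)$.
\end{theorem}

\begin{proof}
Let $H=G-W_0/\tau$. As in \eqref{lap},
\[
D_j^\tau v=\sum_{i<J_j}H\circ\hat F^i\circ\Pi+O(R+R\circ F^{J_j}).
\]
The tail bound implies that $n^{-1/2}\max_{j\le n}R\circ F^j$ is tight. Recall that
$J_n/n\to\tau/\bar r$ and $\Pi_*\mu\ll\hat\nu$. It is therefore enough to prove that
\begin{equation}\label{goal}
\Big\|\max_{j\le n}\Big|\sum_{i<j}H^{[n]}\circ\hat F^i\Big|\Big\|_{L^2(\hat\nu)}
=o(\sqrt{n\log n}),\qquad H^{[n]}=H\mathbf 1_{\{R\le n\}}.
\end{equation}
The observables $v\mathbf 1_{\{R\le n\}}$ satisfy \eqref{adm} with the same constants as $v$. We
apply Proposition~\ref{dec} to them with $T=n$, and write $A_n,B_n$ for $A,B$. We have
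$B_n^2=O(\log n)$. By Lemma~\ref{coef} and \eqref{nonres},
$A_n^2\le o(\log n)+CK^{-\eta}B_n^2$ for each fixed $K$, and so $A_n^2=o(\log n)$. By (i), (iii)
and dominated convergence, summing \eqref{mdec} over $k\ne0$ gives
\[
H^{[n]}=m^{[n]}+\chi^{[n]}\circ\hat F-\chi^{[n]},\qquad\|\chi^{[n]}\|_2=o(\sqrt{\log n}),
\]
where $m^{[n]}$ is a reverse martingale difference. As $\|H^{[n]}\|_2=A_n/\tau$, also
$\|m^{[n]}\|_2=o(\sqrt{\log n})$. By Doob's inequality and the bound
$\max_j|\chi^{[n]}\circ\hat F^j|^2\le\sum_j|\chi^{[n]}\circ\hat F^j|^2$, the norm in
\eqref{goal} is at most $C\sqrt n(\|m^{[n]}\|_2+\|\chi^{[n]}\|_2)$.
\end{proof}

\section{Examples}\label{Ex}

Consider a probability preserving flow with a Poincar\'e map $f\colon X\to X$ and return time
$h>0$, and put $h_i=\sum_{j<i}h\circ f^j$. We use the structure of Young \cite{Y98,Y99} in the
following symbolic form. There are a measure $\nu$ satisfying (H1), an integrable function
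$N=N(y_0)\in\N$ and a map $\iota\colon Y\to X$ such that:
\begin{itemize}
\item[(Y1)] $\iota\circ F=f^N\circ\iota$, and the invariant measure of $f$ is proportional to
$\sum_{i\ge0}(f^i\circ\iota)_*(\nu|_{\{N>i\}})$;
\item[(Y2)] if $y_0=y_0'$ and $y,y'$ have the same past or the same future, then
$\dist(f^i\iota y,f^i\iota y')\le Cd(y,y')$ for $0\le i\le N(y)$.
\end{itemize}
Passing through the point with the past of $y$ and the future of $y'$, such bounds extend to all
pairs with $y_0=y_0'$. Both (H1) and (Y2) remain true if $\lambda$ is increased.

The flow is a factor of the suspension with the roof $r=h_N\circ\iota$, and we lift observables
to this suspension. Then $v_y=\sum_{i<N}v^i_y(\cdot-h_i(\iota y))$, where
$v_y^i(u)=v(\phi_uf^i\iota y)$ for $0\le u<h(f^i\iota y)$ and $v^i_y(u)=0$ otherwise. In both
classes of examples below, for all small $\eta>0$ and $y_0=y_0'$,
\begin{equation}\label{pieces}
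\|v^i_y(\cdot+t)-v^i_{y'}\|_{L^1(\R)}\le C\big(1+h(f^i\iota y)\big)\big(|t|^\eta+d(y,y')^\eta\big).
\end{equation}
Summing over $i$ gives
\begin{equation}\label{sum}
\|v_y(\cdot+t)-v_{y'}\|_{L^1(\R)}\le C(N+r)(y)
\Big(|t|^\eta+d(y,y')^\eta+\max_{i<N}|h_i(\iota y)-h_i(\iota y')|^\eta\Big).
\end{equation}
For (H2) we use Sinai's construction, as in \cite{BBM}. Fix a past $\alpha^*$, write
$y^*=(\alpha^*,x)$ for $y=(\alpha,x)$, and set
\begin{equation}\label{b}
b(y)=\sum_{j\ge0}\big(r(F^jy)-r(F^jy^*)\big).
\end{equation}
If this series converges, then $\rho(y):=r(y)-b(y)+b(Fy)=r(y^*)+b(F(y^*))$ depends only on the
future.

\subsection{Flows with exponential contraction along stable manifolds}

\begin{proposition}\label{holder}
Assume {\rm(Y1)} and {\rm(Y2)} with $N\in L^p(\nu)$ for some $p>2$. Suppose that for some
$\theta<1$ we have $\dist(f^n\iota y,f^n\iota y')\le C\theta^n$ whenever $y,y'$ have the same
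future. Suppose also that $h$ and $(\zeta,u)\mapsto v(\phi_u\zeta)$, $0\le u<h(\zeta)$, are
bounded and H\"older. Then {\rm(H2)} holds with $R\in L^2(\nu)$, and $v$ is admissible.
\end{proposition}

\begin{proof}
Let $\eta$ be a common H\"older exponent with $2+2\eta\le p$. Then \eqref{pieces} holds, and
$|h_i(\iota y)-h_i(\iota y')|\le CNd(y,y')^\eta$ for $i\le N$ and $y_0=y_0'$. We have
$b(y)=\sum_{n\ge0}(h(f^n\iota y)-h(f^n\iota y^*))$, and the $n$-th term is
$O(\theta^{\eta n})$. Let $d(y,y')=\lambda^k$. Each iterate of $F$ uses at least one iterate of
$f$. So by (Y2), for $n<k/2$ the $n$-th terms of $b(y)$ and $b(y')$ differ by
$O(\lambda^{\eta k/2})$. Hence $|b(y)-b(y')|\le C(k\lambda^{\eta k/2}+\theta^{\eta k/2})$.
Together with \eqref{sum}, this gives (H2) and \eqref{adm} with $R=R'=CN^{1+\eta}$, after
increasing $\lambda$.
\end{proof}

Thus Theorem~\ref{main} applies to every Axiom~A basic set, with the equilibrium state of any
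H\"older potential. Here one takes the symbolic model of \cite{Bo,BR} and the first return to
one symbol. It also applies to suspensions with H\"older roofs over H\'enon attractors
\cite{BY}, and to the intermittent solenoidal flows of \cite{Me} for which $N\in L^p$, $p>2$.

\subsection{Planar billiards}

Let $f$ be the collision map of a planar billiard and $h$ the free path. In the coordinates
$(q,\vartheta)$ of arc length and angle, $f$ preserves the area $\cos\vartheta\,dq\,d\vartheta$.
With a suitable orientation, the form $\varpi=\sin\vartheta\,dq$ satisfies
\begin{equation}\label{gen}
dh=f^*\varpi-\varpi.
\end{equation}
A Young structure for a billiard is a grid of disjoint stable curves, indexed by futures, and
disjoint unstable curves, indexed by pasts, which cross a common rectangle. The point
$\iota(\alpha,x)$ is the intersection of the two curves. In (Y2), $f^N$ is smooth on the arc
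joining the two points, and the bound holds for the lengths of the images of this arc.

\begin{proposition}\label{bill}
Suppose that the collision map has a Young structure, and let $v$ be a H\"older function of the
position and the velocity. Put $r^+(a)=\sup_{y_0=a}r(y)$. Then \eqref{Cr} holds. Moreover, for
each $\epsilon\in(0,1]$, {\rm(H2)} holds and $v$ is admissible with a constant $R'$ and
\[
R=(1+r^+)^{1-\epsilon}(N+r^+)^\epsilon.
\]
\end{proposition}

\begin{proof}
Integrating \eqref{gen} along the arcs in (Y2), we get
\begin{equation}\label{hi}
|h_i(\iota y)-h_i(\iota y')|\le Cd(y,y')\quad\text{for }i\le N(y),\ y_0=y_0'.
\end{equation}
In particular $r^+\le r+C$, and $R$ is integrable. The $j$-th term in \eqref{b} is
$O(\lambda^j)$. If $d(y,y')=\lambda^k$ and $j<k/2$, then the $j$-th terms of $b(y)$ and $b(y')$
differ by $O(\lambda^{k/2})$. After increasing $\lambda$, we obtain (H2) with a constant $R'$.
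Corresponding free flights of $\iota y$ and $\iota y'$ have endpoints and velocities which are
$O(d(y,y'))$-close, and this gives \eqref{pieces}. By \eqref{sum} and \eqref{hi}, $v$ is
admissible for $\epsilon=1$, with a larger $\lambda$. For other $\epsilon$, interpolate with the
bound $\|v_y\|_{L^1(\R)}\le Cr^+$.

We now show that the law of $\Delta$ is absolutely continuous. Since $b$ is Lipschitz and $\rho$
depends only on the future,
\[
\Delta=\lim_{n\to\infty}\sum_{j=-n}^{n-1}\Big(r(F^j(\alpha,x))-r(F^j(\alpha,x'))
-r(F^j(\alpha',x))+r(F^j(\alpha',x'))\Big).
\]
Apply \eqref{gen} along the two stable curves for $j\ge0$ and along the two unstable curves for
$j<0$. The sums telescope, and $\Delta$ is the integral of $\varpi$ around the quadrilateral
formed by the four curves. By Stokes' theorem it is the signed area of this quadrilateral, a
well known fact (see \cite{KB,CM}).

The stable curves are linearly ordered, and so are the unstable ones. Let $[x_1,x_2]$ and
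$[\alpha,\alpha']$ denote the closed intervals in these orders. For almost every
$(\alpha,\alpha')$ we have $\beta:=\nu_-([\alpha,\alpha'])>0$. Fix such a pair, fix $x'$, and
regard $\Delta$ as a function of $x$. Then $|\Delta(x_1)-\Delta(x_2)|$ is the area of a
quadrilateral which contains $\iota([\alpha,\alpha']\times[x_1,x_2])$. By (Y1), $\iota_*\nu$ is
at most a constant times the area. Hence
\[
|\Delta(x_1)-\Delta(x_2)|\ge c\beta\,\nu_+([x_1,x_2]).
\]
It follows that $\nu_+\{x:\Delta(x)\in J\}\le|J|/(c\beta)$ for every interval $J$. So almost all
conditional laws of $\Delta$ are absolutely continuous, and \eqref{Cr} holds.
\end{proof}

If $r\in L^p(\nu)$ for some $p>2$, then $R\in L^2(\nu)$ for small $\epsilon$ by H\"older's
inequality. Young structures for which $r$ has exponential tails exist for dispersing billiards
with finite horizon, with or without corners \cite{Y98,Ch99,DT}. They also exist for dispersing
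billiards with cusps and for Bunimovich flowers \cite{CM07,CZ05,BM}. Theorem~\ref{main}(c)
therefore gives the following.

\begin{cor}\label{billiards}
For each of these billiard flows, every H\"older function $v$ of the position and the velocity
with mean zero, and every $\tau>0$, the sums $S_n^\tau v$ satisfy the WIP and the LIL.
\end{cor}

\subsubsection{Application to the infinite horizon Lorentz gas and the stadium}

For the Lorentz gas on the two-dimensional torus with infinite horizon, let $\mathcal P$ be the
finite set of periods of the collision-free orbits. For the stadium, let $\mathcal P$ consist of
twice the distance between the flat sides. By a \emph{regular segment} we mean a free flight in
the first case, and a run of consecutive bounces between the flat sides in the second.

Both billiards have Young structures \cite{Ch99,Ma,CZ05} with two further properties
\cite{SV,BG,CZ08,BBM}. First, $\nu(N+r>t)=O(t^{-2})$. Second, the orbit of $\iota y$ up to time
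$r(y)$ consists of at most $N_0(y)$ pieces, each of which is a regular segment or has bounded
duration, and $N_0$ has exponential tails.

\begin{cor}\label{lorentz}
Consider one of these two flows and a H\"older function $v$ of the position and the velocity. If
$\tau/L$ is irrational for all $L\in\mathcal P$, then
\[
\frac1{\sqrt{n\log n}}\max_{j\le n}
\bigg|S_j^\tau v-\frac1\tau\int_0^{j\tau}v\circ\phi_t\,dt\bigg|\to0\quad\text{in probability.}
\]
In particular, the nonstandard CLT and WIP for these flows (see \cite{BG,CD,LMM}) hold for
$\phi_\tau$, with the variance divided by $\tau$.
\end{cor}

\begin{proof}
By Proposition~\ref{bill} with $\epsilon=1$ and Theorem~\ref{border}, we only have to check
\eqref{nonres}. Fix $\xi=k\omega\ne0$, so that $e^{i\xi L}\ne1$ for $L\in\mathcal P$. A regular
segment $\{\phi_t\zeta:0\le t\le T\}$ with large $T$ makes an angle $O(1/T)$ with a family of
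closed orbits of some period $L\in\mathcal P$. Hence
$\int_0^{T-L}|v(\phi_{t+L}\zeta)-v(\phi_t\zeta)|\,dt=o(T)$, uniformly in $\zeta$. Shifting the
variable by $L$, we get
\[
(1-e^{i\xi L})\int_0^Tv(\phi_t\zeta)e^{i\xi t}dt=o(T).
\]
So for each $\delta>0$ there is $C_\delta$ with $|W_\xi|\le\delta R+C_\delta N_0$. Therefore
$\int_{\{R\le T\}}|W_\xi|^2d\nu\le C\delta^2\log T+C_\delta'$, which proves \eqref{nonres}.
\end{proof}

\subsection{A mixing Axiom A flow whose time-one map violates the CLT}

We use a locally constant roof, as in the slowly mixing examples of \cite{Po}. Let
$\mathcal A=\{0,1\}$ and let $\nu$ be the uniform Bernoulli measure. For $a>1$, let $r(y)=1$ if
$y_0=0$ and $r(y)=a$ if $y_0=1$. The suspension is a basic set of a $C^\infty$ flow over Smale's
horseshoe, and it is mixing when $a$ is irrational. Put
\[
v(y,u)=\psi(u),\qquad\psi(u)=(2u-1)\,e^{-1/(u(1-u))}\,\mathbf 1_{(0,1)}(u).
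\]
This is a $C^\infty$ observable of mean zero.

\begin{proposition}\label{counter}
For a residual set of irrational $a>1$ there is a residual set of $\tau>0$, containing all
positive rationals, such that $n^{-\kappa}S_n^\tau v$ is not tight for any $\kappa<1$.
\end{proposition}

\begin{proof}
Suppose first that $a=p/q$ in lowest terms and that $\tau$ is rational. The flow is then a
suspension with the constant roof $1/q$ over a mixing Markov chain. Write
$\tau\Z+q^{-1}\Z=Q^{-1}\Z$ with $Q\in\N$. The $\phi_\tau$-invariant functions are the functions
of $u$ modulo $1/Q$. Hence $n^{-1}S_n^\tau v$ converges a.s. to a positive multiple of
$\Psi(u)=\sum_{j\in\Z}\psi(u+j/Q)$. The function $\Psi$ is real analytic on $(0,1/Q)$. If it
vanished identically there, then $\psi(u)=-\sum_{j=1}^{Q-1}\psi(u+j/Q)$ would extend
analytically across $0$. This is impossible, since $\psi$ is flat at $0$. So $\Psi\ne0$ a.e.

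For $j\ge1$, let $O_j$ be the set of pairs $(a,\tau)$ for which there is $n\ge j$ with
\[
\mu\big(|S_n^\tau v|>n^{1-1/j}\big)>1-1/j.
\]
The law of $S_n^\tau v$ depends weakly continuously on $(a,\tau)$, so $O_j$ is open. By the
first paragraph it contains all rational pairs. Hence the set of irrational $a$ such that
$(a,\tau)\in O_j$ for all $j$ and all rational $\tau>0$ is residual. For such $a$, the set
$\{\tau:(a,\tau)\in\bigcap_jO_j\}$ is a $G_\delta$ which contains the positive rationals.
\end{proof}

\begin{remark}\label{open}
By Theorem~\ref{main}(b), the set of $\tau$ in Proposition~\ref{counter} has Hausdorff dimension
zero. We do not decide whether a mixing Anosov flow can have exceptional values of $\tau$. We
also do not determine the limit for the countably many $\tau$ excluded in
Corollary~\ref{lorentz}, where the sampling resonates with the regular segments.
\end{remark}

\section{Appendix}

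The following lemma is close to results in \cite{DL}. We include its short proof.

\begin{lemma}\label{chain}
Let $T$ preserve a probability measure $\mathbb P$, let $e\in L^2$, and put
$E_n=\sum_{j<n}e\circ T^j$. If $\sum_{l\ge0}2^{-l/2}\|E_{2^l}\|_2<\infty$, then
$E_n=o(\sqrt n)$ a.s.
\end{lemma}

\begin{proof}
Let $X_{l,i}=|E_{2^l}\circ T^{(i-1)2^l}|$ and $X_l=\sup_{i\ge1}i^{-1/2}X_{l,i}$. Then
\[
\mathbb P(X_l>t)\le\sum_{i\ge1}\mathbb P(E_{2^l}^2>t^2i)\le t^{-2}\|E_{2^l}\|_2^2.
\]
Hence $\E X_l\le2\|E_{2^l}\|_2$, and $\sum_l2^{-l/2}X_l<\infty$ a.s. The binary expansion of $n$
gives
\[
n^{-1/2}|E_n|\le\sum_{l:\,2^l\le n}n^{-1/2}\max_{i\le n2^{-l}}X_{l,i}.
\]
The $l$-th term is at most $2^{-l/2}X_l$. For fixed $l$ it tends to $0$ a.s., because
$E_{2^l}\in L^2$. The claim follows by dominated convergence.
\end{proof}

\end{document}
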